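\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\SG}{\mathfrak S_\Omega}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Tiling graphs with arbitrary tiles]{Zero measure spectrum and the Dry Ten Martini Problem for tiling graphs with arbitrary tiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

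\begin{abstract}
We study chains of metric or discrete graphs glued according to a subshift, with no genericity assumption on the tiles. For a class of Boshernitzan subshifts that includes all those on two letters, we show that the spectrum has positive measure if and only if certain transfer matrices commute identically. We extend gap labelling from decorated $\Z$-graphs to all tiling graphs.

We then solve the Dry Ten Martini Problem for Sturmian tiling graphs. Away from the jumps of the integrated density of states, a gap closes exactly when the two transfer matrices have the form $\pm e^{\alpha X}$ and $\pm e^{(\alpha-1)X}$. As a consequence, we prove Sofer's conjecture that all gaps of a metric Sturmian decorated $\Z$-graph are open for generic edge lengths, under the necessary assumption that there are no loops. A comb with spacing $L$ and tooth length $\ell$ has all gaps open if and only if $L/\ell\notin\Q+\alpha\Q$.
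\end{abstract}

\maketitle

\section{Introduction}

A tiling graph is an infinite chain of finite graphs, glued in the order given by an element of a subshift. Sofer \cite{S} and Band and Sofer \cite{BS1,BS2} showed that much of the spectral theory of one-dimensional quasicrystals survives on such graphs, provided that the tiles are generic or have a special shape. This paper addresses the following question.

\smallskip
\textit{For an arbitrary choice of tiles, when does the spectrum fail to have measure zero, and which gaps close?}

\subsection*{The classical setting}
For Schr\"odinger operators on $\Z$ generated by an aperiodic subshift with Boshernitzan's condition, the spectrum is a Cantor set of measure zero. This is due to Damanik and Lenz \cite{DL} and builds on Kotani's theorem \cite{K2}. The values of the integrated density of states (IDS) in the gaps lie in a countable group \cite{JM,J}. The Dry Ten Martini Problem (DTMP) asks whether every value permitted by this group occurs. For Sturmian Hamiltonians, Band, Beckus and Loewy \cite{BBL} proved that it does. Their theorem followed work of Raymond at large coupling (see \cite{BBL}) and of Damanik, Gorodetski and Yessen \cite{DGY} on the Fibonacci case.

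\subsection*{Earlier results on tiling graphs}
Three kinds of results are known for graphs.

Zero measure spectrum holds for the Kirchhoff Laplacian under generic assumptions on the tiles \cite[Thm.~3.3]{S}, \cite[Thm.~1.6]{BS2}. These assumptions allow the sequence of tiles to be recovered from a Weyl function.

Gap labelling holds for decorated $\Z$-graphs \cite{BS1}. Its extension to tiling graphs is left open in \cite[\S11.2]{S}.

The DTMP is solved for the adjacency matrix of the discrete Sturmian comb \cite[Thm.~8.4]{S}, with partial results for other discrete decorations. The proof reduces the operator at each energy to a Sturmian Hamiltonian and uses the spectral tree of \cite{BBL}. This reduction is not available for non-equilateral metric graphs, and \cite[\S11.3]{S} conjectures that all their gaps are generically open. A further paper on the DTMP for decorated $\Z$-graphs is announced in \cite{BS1,BS2}; we have not seen it.

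\subsection*{The present work}
We show that both zero measure and gap opening are decided by whether transfer matrices commute.
\begin{itemize}
\item Theorem \ref{thm:zero} replaces the geometric assumptions for zero measure by a necessary and sufficient condition. It needs one combinatorial property of the subshift, which is automatic for two tiles.
\item Theorem \ref{thm:GLT} gives gap labelling for all tiling graphs.
\item Theorem \ref{thm:DTMP}, our central result, solves the DTMP for all Sturmian tiling graphs, metric or discrete, with or without potentials.
\item Theorem \ref{thm:generic} proves the conjecture on generic edge lengths.
\end{itemize}

Theorem \ref{thm:zero} uses a contraction argument in place of inverse spectral theory. Theorem \ref{thm:DTMP} uses neither spectral bands nor \cite{BBL}, and it contains the gap theorem of \cite{BBL} as a special case. Its proof applies the Euclidean algorithm to two lifted circle maps and exploits their pointwise order.

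The Euclidean renormalization of pairs of matrices is classical \cite{BIST}. Ghazouani and Martin-Baillon \cite{GM} study it for a fixed pair and varying frequency. The link between gaps and locking of the rotation number is also classical; see \cite[App.~C]{ABD}. Energies at which the transfer matrices commute were studied for Kronig--Penney models in \cite{BJK}.

Section \ref{sec:main} states the results, and Section \ref{sec:prelim} collects the tools. Sections \ref{sec:GLT}--\ref{sec:generic} contain the proofs. Section \ref{sec:comb} treats combs, and Section \ref{sec:disc} discusses the hypotheses.

\section{Models and main results}\label{sec:main}

\subsection{Dynamical systems}
Throughout, $\Omega\subset\A^\Z$ is a minimal, aperiodic, uniquely ergodic subshift over a finite alphabet, with shift $S$ and invariant measure $\mu$. A word is \emph{allowed} if it occurs in $\Omega$. Every letter $a$ is allowed, and $\nu_a$ is its frequency. The Schwartzman group is
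\[
\SG=\Big\{\int\varphi\,d\mu:\ \varphi\in C(\Omega,\Z)\Big\}.
\]
\emph{Boshernitzan's condition} says that $\limsup n\eta(n)>0$, where $\eta(n)$ is the least frequency of an allowed word of length $n$. A nonempty word $w$ is a \emph{return word} to $u$ if $uw$ is allowed and ends in $u$.

For irrational $\alpha\in(0,1)$, the Sturmian subshift $\Omega_\alpha$ is the orbit closure of $\omega_n=\chi_{[1-\alpha,1)}(n\alpha\bmod1)$. It has $\nu_0=1-\alpha$, $\nu_1=\alpha$ and Schwartzman group $\Z+\alpha\Z$.

\begin{defn}\label{def:linked}
A \emph{branching} is a pair $\omega,\omega'\in\Omega$ with $\omega_n=\omega'_n$ for all $n<0$ and $\omega_0\ne\omega_0'$. We call $\Omega$ \emph{linked} if there is $K\ge0$ with the following property. Whenever $|u|=K$ and $ua,ua'$ are allowed, there are letters $a=a_0,\dots,a_r=a'$ such that each $(a_{i-1},a_i)$ equals $(\omega_0,\omega_0')$ for a branching whose common past ends in $u$.
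\end{defn}

\begin{example}
Every infinite subshift has a branching. Hence every $\Omega$ on two letters is linked, with $K=0$.

The extension graph of a word $v$ is the bipartite graph that joins a left letter $c$ to a right letter $a$ when $cva$ is allowed. Suppose it is connected for all $|v|\ge K$. Then $\Omega$ is linked. Indeed, join two right extensions of $u$ if they follow a common word of length $n$ ending in $u$. The resulting graph is connected for every $n\ge K$, by induction on $n$, and compactness gives the branchings. This applies with $K=0$ to Arnoux--Rauzy subshifts and to natural codings of interval exchanges with Keane's condition, whose extension graphs are trees \cite{Be}.
\end{example}

\subsection{Tiling graphs}
A \emph{tile} $T_a$ has two distinct terminal vertices $v_1,v_2$ and two symmetric bilinear forms, $h[f,g]$ and $(f,g)$. We write $\|f\|^2=(f,\bar f)$. The tiles are either all metric or all discrete.
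\begin{itemize}
\item A metric tile is a compact connected metric graph. On continuous, edgewise $H^1$ functions,
\[
h[f,g]=\int(f'g'+Vfg)+\sum_v\gamma_vf(v)g(v),\qquad (f,g)=\int fg,
\]
with $V$ real and bounded and $\gamma_v\in\R$. The Kirchhoff Laplacian has $V=0$ and $\gamma_v=0$.
\item A discrete tile is a finite vertex set with any real symmetric form $h$, and $(f,g)=\sum_v w_vf(v)g(v)$ with $w_v>0$.
\end{itemize}
The graph $\Gamma_\omega$ is obtained by identifying $v_2$ in $T_{\omega_n}$ with $v_1$ in $T_{\omega_{n+1}}$ for each $n$. Summing both forms over the tiles defines a self-adjoint operator $H_\omega$. The discrete case includes the Jacobi operators of \cite{S}, with weight $\frac12$ at the terminals. It also includes the normalized Laplacian, with $w_v$ the degree of $v$ within the tile.

A \emph{decorated $\Z$-graph} is the special case in which $T_a$ consists of a decoration based at $v_1$ and one edge from $v_1$ to $v_2$. In the metric case this edge has a fixed length $L$.

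A \emph{$z$-solution} on a tile is a function $f$ for which there are numbers $p_1,p_2$ with
\begin{equation}\label{eq:sol}
h[f,g]-z(f,g)=p_2g(v_2)-p_1g(v_1)\quad\text{for all }g.
\end{equation}
Its \emph{Cauchy data} are $\Phi_i=(x_i,p_i)$, where $x_i=f(v_i)$. Solutions on $\Gamma_\omega$ are obtained by matching $\Phi_2$ on each tile with $\Phi_1$ on the next. Off the Dirichlet spectrum of the tile,
\[
-p_1=\lambda_1x_1-bx_2,\qquad p_2=-bx_1+\lambda_2x_2,
\]
with meromorphic functions $\lambda_1,\lambda_2,b$ that depend on $a$. We assume $b\not\equiv0$, since otherwise the tile transmits nothing. For metric tiles this is automatic. Then $\Phi_2=M_a(z)\Phi_1$, with the transfer matrix
\begin{equation}\label{eq:M}
M_a=\frac1b\begin{pmatrix}\lambda_1&1\\ \lambda_1\lambda_2-b^2&\lambda_2\end{pmatrix},\qquad\det M_a=1.
\end{equation}
For a word $w=w_1\cdots w_n$, put $M_w=M_{w_n}\cdots M_{w_1}$. A real energy is \emph{singular} if it is a pole of some $M_a$, and \emph{regular} otherwise.

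We normalize the IDS per tile. Thus $N(E)$ is the limit of $1/n$ times the number of eigenvalues $\le E$ on $n$ consecutive tiles with Dirichlet ends. The IDS of \cite{S} is $N$ divided by the mean length, or the mean number of vertices, per tile. Section \ref{sec:prelim} shows that the limit exists off a locally finite set, so the one-sided limits $N(E\pm)$ are always defined. It also shows that the spectrum $\Sigma$ of $H_\omega$ does not depend on $\omega$. A \emph{gap label} is the value of $N$ on a component of $\R\setminus\Sigma$.

\subsection{Statement of main results}

\begin{thm}\label{thm:zero}
Let $\Omega$ be linked and satisfy Boshernitzan's condition. For any tiles, the following are equivalent:
\begin{enumerate}
\item $\Sigma$ has positive Lebesgue measure;
\item $\Sigma$ contains an interval;
\item for some allowed word $u$, the matrices $M_w(z)$ of the return words $w$ to $u$ commute with each other for every $z$.
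\end{enumerate}
If $K=0$ in Definition \ref{def:linked}, and in particular for two tiles, (3) is equivalent to $M_aM_{a'}\equiv M_{a'}M_a$ for all letters $a,a'$. If (3) fails, then $\Sigma$ is the union of a locally finite set of eigenvalues and a closed null set without isolated points.
\end{thm}

\begin{thm}\label{thm:GLT}
For any $\Omega$ and any tiles, every gap label belongs to $\SG$.
\end{thm}

In the Sturmian case, we call a regular energy $E$ \emph{transparent} if
\begin{equation}\label{eq:transp}
M_0(E)=\pm e^{\alpha X},\qquad M_1(E)=\pm e^{(\alpha-1)X}
\end{equation}
for some real traceless matrix $X$ and some choice of the two signs.

\begin{thm}\label{thm:DTMP}
Let $\Omega=\Omega_\alpha$ with $\alpha$ irrational, let the two tiles be arbitrary, and let $E\in\R$.
\begin{enumerate}
\item If $E$ is transparent, then $N(E-)$ and $N(E+)$ lie in $\Z+\alpha\Z$, and neither is a gap label.
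\item If $E$ is singular, then both $N(E-)$ and $N(E+)$ are gap labels.
\item If $E$ is regular and not transparent, and $N(E+)\in\Z+\alpha\Z$, then at least one of $N(E-)$, $N(E+)$ is a gap label.
\end{enumerate}
Consequently, let $c\in\Z+\alpha\Z$ with $0\le c\le\sup N$ lie in no jump interval $[N(E-),N(E+)]$ of positive length. Then $c$ is a gap label if and only if it is not the value of $N$ at a transparent energy.
\end{thm}

Interior points of jump intervals are never labels. The jumps occur exactly at energies with a compactly supported eigenfunction (Corollary \ref{cor:jump}).

In the last theorem, \emph{generic} means outside a set that is both meagre and Lebesgue null. As usual for the Kirchhoff Laplacian, we suppress the vertices of degree two in a decoration, other than its base.

\begin{thm}\label{thm:generic}
Fix an irrational $\alpha$, and consider the Kirchhoff Laplacian over $\Omega_\alpha$.
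\begin{enumerate}
\item Fix $L>0$ and two decorations without loop edges, not both a single vertex. For generic edge lengths of the decorations, $N$ is continuous and the set of gap labels is $(\Z+\alpha\Z)\cap[0,\infty)$.
\item Fix any two tiles, not both a path from $v_1$ to $v_2$. For generic edge lengths there are no transparent energies, so labels can be lost only in closed jump intervals.
\end{enumerate}
\end{thm}

A loop edge supports eigenfunctions whatever its length, so loops must be excluded in (1).

\section{Transfer matrices and the IDS -- preliminaries}\label{sec:prelim}

\subsection{Cauchy data}
Let $\D$ be the set of real energies that are Dirichlet eigenvalues of a tile or zeros of one of the functions $b$. It is locally finite and contains the singular energies.

Put $W(\Phi,\tilde\Phi)=p\tilde x-x\tilde p$ and $J(\Phi)=\im(p\bar x)$. For a $z$-solution $f$ and a $\tilde z$-solution $\tilde f$, \eqref{eq:sol} gives Green's formula
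\begin{equation}\label{eq:green}
(\tilde z-z)(f,\tilde f)=W(\Phi_2,\tilde\Phi_2)-W(\Phi_1,\tilde\Phi_1).
\end{equation}
With $\tilde f=\bar f$ it becomes
\begin{equation}\label{eq:flux}
J(\Phi_1)-J(\Phi_2)=\im z\,\|f\|^2.
\end{equation}

We also need that
\begin{equation}\label{eq:asym}
\lambda_1(E),\lambda_2(E)\to+\infty\quad\text{and}\quad b(E)=O(1)\qquad(E\to-\infty).
\end{equation}
For discrete tiles this follows from the Schur complement formula. For metric tiles, $\lambda_i=h[f,f]-E\|f\|^2$ for the solution equal to $1$ at $v_i$ and $0$ at the other terminal. The first claim then follows from $|f(v_i)|^2\le\eps h[f,f]+C_\eps\|f\|^2$. By the maximum principle, for very negative $E$ this solution is nonnegative and decreases as $E$ decreases. So its flux $b$ at the other terminal is positive and decreases too.

An \emph{inner eigenfunction} of $T_a$ at $E$ is an $E$-solution with zero Cauchy data. Let $i_a(E)$ be the dimension of the space of these.

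\begin{lem}\label{lem:plane}
Let $E\in\R$. The Cauchy data $(\Phi_1,\Phi_2)$ of the real $E$-solutions on $T_a$ form a plane. It is the graph of $M_a(E)$ if $M_a$ is holomorphic at $E$, and a product of two lines otherwise. If $E_j\to E$ with $E_j\ne E$, then any $E_j$-solutions with bounded Cauchy data have a subsequence that converges, together with its Cauchy data, to an $E$-solution.
\end{lem}

\begin{proof}
Let $f_j$ be such solutions. By \eqref{eq:green} they are orthogonal to the inner eigenfunctions at $E$. Solutions of bounded norm and bounded energy form a precompact set, together with their Cauchy data. If $\|f_j\|\to\infty$ along a subsequence, then a limit of $f_j/\|f_j\|$ is a nonzero inner eigenfunction orthogonal to itself. So $\|f_j\|$ is bounded, and the last claim follows.

The space of Cauchy data at $E$ therefore contains every limit of the graphs of $M_a(E_j)$. By \eqref{eq:green} it is isotropic for a symplectic form on $\R^4$. So it is a plane, and it equals each such limit. If it is a graph over $\Phi_1$, then $M_a$ is bounded near $E$, hence holomorphic. Otherwise $M_a$ has a pole and the plane contains some $(0,\Phi_2)\neq0$. Isotropy makes all second components parallel to this $\Phi_2$, so the plane is a product.
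\end{proof}

\subsection{The IDS as a rotation number}
Parametrize the line through $(\sin\pi\theta,\cos\pi\theta)$ by $\theta\in\R/\Z$. Let $\G$ be the group of all lifts to $\R$ of the circle maps induced by $SL(2,\R)$. It is the universal cover of $PSL(2,\R)$. For $G=(G_a)\in\G^\A$, put $G_w=G_{w_n}\circ\dots\circ G_{w_1}$.

By unique ergodicity, the rotation number
\[
\rho(G)=\lim_{n\to\infty}\tfrac1n\big(G_{\omega_0\cdots\omega_{n-1}}(\theta)-\theta\big)
\]
exists for all $(\omega,\theta)$, is independent of them, and is continuous in $G$ \cite{H,JM}. It is monotone in each $G_a$. Adding integers $k_a$ to the lifts adds $\sum\nu_ak_a$ to it.

For $E\notin\D$, let $n_a(E)$ be the number of Dirichlet eigenvalues of $T_a$ below $E$. Since $(M_a)_{12}\ne0$, there is a unique lift $F_a=F_a(E)$ of $M_a(E)$ with $n_a<F_a(0)<n_a+1$.

\begin{lem}\label{lem:count}
Let $E\notin\D$, $w=w_1\cdots w_n$ and $\theta_0\in(0,1)$. Put $\theta_j=F_{w_j}(\theta_{j-1})$, and assume that no $\theta_j$ is an integer. On the chain of tiles given by $w$, impose $p=x\cot\pi\theta_0$ at the left end and the Dirichlet condition at the right end. Then there are $\lfloor\theta_n\rfloor$ eigenvalues below $E$. In particular, $N(E)=\rho(F(E))$.
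\end{lem}

\begin{proof}
Put $s_j=\cot\pi\theta_j$, and let $y_0,\dots,y_n$ be the values of $f$ at the junctions, so $y_n=0$. We count the negative directions of $h[f,f]-E(f,f)+s_0y_0^2$. The domain splits, orthogonally for this form, into the functions that vanish at all junctions and those that are $E$-solutions on each tile. The first part contributes $\sum_jn_{w_j}$.

By \eqref{eq:M}, $s_j=\lambda_2-b^2/(s_{j-1}+\lambda_1)$, with the coefficients of the tile $w_j$. Completing squares from the left, the form on the second part is
\[
\sum_{j=1}^n(s_{j-1}+\lambda_1)\Big(y_{j-1}-\frac{b\,y_j}{s_{j-1}+\lambda_1}\Big)^2.
\]
As $\theta$ increases through $(0,1)$, $F_a(\theta)$ crosses an integer exactly once, at $\cot\pi\theta=-\lambda_1$. Hence $\lfloor\theta_j\rfloor-\lfloor\theta_{j-1}\rfloor$ equals $n_{w_j}+1$ if $s_{j-1}+\lambda_1<0$, and $n_{w_j}$ otherwise. Summing over $j$ gives the count. Changing the left boundary condition, or including $E$ itself, changes it by a bounded amount.
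\end{proof}

\begin{lem}\label{lem:local}
Let $E_0$ be regular, and let $G_a(E)$ be continuous lifts of $M_a(E)$ near $E_0$. Then $\partial_EG_a(E)(\theta)>0$. On each side of $E_0$, the difference $N(E)-\rho(G(E))$ is a constant in $\sum_a\Z\nu_a$. Moreover,
\[
N(E_0+)-N(E_0-)=\sum_a\nu_ai_a(E_0).
\]
\end{lem}

\begin{proof}
Take $E_j$-solutions with $\Phi_1=(\sin\pi\theta,\cos\pi\theta)$ that converge to an $E$-solution $f\neq0$, as in Lemma \ref{lem:plane}. Then \eqref{eq:green} gives $\partial_EG_a(E)(\theta)=\|f\|^2/(\pi|\Phi_2|^2)>0$.

By continuity, $F_a=G_a+k_a^\pm$ on the two sides of $E_0$, with $k_a^\pm\in\Z$. Apply Lemma \ref{lem:count} to $w=a$, with $\theta_0$ chosen so that $G_a(E_0)(\theta_0)\notin\Z$. The eigenfunctions of that problem at $E_0$ are exactly the inner ones. Hence $k_a^+-k_a^-=i_a(E_0)$.
\end{proof}

\begin{lem}\label{lem:supp}
For every $\omega$, an open interval is disjoint from the spectrum of $H_\omega$ if and only if $N$ is constant on it.
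\end{lem}

\begin{proof}
Dirichlet conditions at two junctions change the resolvent by rank at most two. So a finite restriction has at most two eigenvalues in a gap, and $N$ is constant there. Conversely, if $E$ is in the spectrum and $\eps>0$, there is a compactly supported $f$ with $\|(H_\omega-E)f\|<\eps\|f\|$. By minimality, disjoint copies of $f$ occur with positive density. So $N$ is not constant on $(E-2\eps,E+2\eps)$.
\end{proof}

\section{Gap labelling -- proofs}\label{sec:GLT}

We use the standard characterization of uniform hyperbolicity \cite[Thm.~1.2]{DFLY}. For a continuous $SL(2,\R)$ cocycle over a compact base, three conditions are equivalent: the norms grow exponentially, uniformly in $\omega$; there is a continuous invariant splitting into a contracting and an expanding line; no nonzero vector has a bounded two-sided orbit. These conditions are open. The next proof is Johnson's argument \cite{J}, which Lemma \ref{lem:count} makes available for all tiles.

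\begin{prop}\label{prop:johnson}
Let $E\notin\D$. Then $E\notin\Sigma$ if and only if the cocycle $M_{\omega_0}(E)$ is uniformly hyperbolic, and in that case $N(E)\in\SG$.
\end{prop}

\begin{proof}
Suppose the cocycle is uniformly hyperbolic. Since $\Omega$ is totally disconnected, the expanding direction lifts to a continuous function $\theta:\Omega\to\R$. The function $\varphi(\omega)=F_{\omega_0}(\theta(\omega))-\theta(S\omega)$ is continuous and integer valued. Hence $N(E)=\rho(F(E))=\int\varphi\,d\mu\in\SG$. The same holds near $E$. There $N$ is continuous and takes countably many values, so it is constant. Thus $E\notin\Sigma$.

Otherwise some $\Gamma_\omega$ carries a nonzero bounded solution. Cutting it off gives a Weyl sequence, so $E\in\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GLT}]
Every gap contains an energy outside $\D$. Apply Proposition \ref{prop:johnson} there.
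\end{proof}

The transfer matrices break down at singular energies. The next result shows that the spectrum never accumulates there.

\begin{prop}\label{prop:sing}
A singular energy $E$ has a punctured neighbourhood disjoint from $\Sigma$. If $E\in\Sigma$, then $E$ has a compactly supported eigenfunction.
\end{prop}

\begin{proof}
Let $M_a$ have a pole at $E$. By Lemma \ref{lem:plane}, each $E$-solution on $T_a$ splits linearly as $f=f^{\rm l}+f^{\rm r}$, where the two solutions have Cauchy data $(\Phi_1,0)$ and $(0,\Phi_2)$. Given an $E$-solution $f$ on $\Gamma_\omega$ and positions $m<n$ of the letter $a$, define $f_{m,n}$ as follows. It equals $f^{\rm r}$ on tile $m$, $f$ on the tiles strictly between $m$ and $n$, $f^{\rm l}$ on tile $n$, and zero elsewhere. It is a compactly supported $E$-solution.

Suppose that $E_j\in\Sigma\setminus\D$ and $E_j\to E$. By Proposition \ref{prop:johnson} there are real bounded $E_j$-solutions $f_j$ on graphs $\Gamma_{\omega^j}$. Write $\|\cdot\|_i$ for the norm on tile $i$. After shifting and scaling, $\|f_j\|_i\le1$ for all $i$ and $\|f_j\|_0\ge\frac12$. Along a subsequence, $\omega^j\to\omega$ and $f_j$ converges on each tile to a nonzero $E$-solution $f$ on $\Gamma_\omega$.

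For large $j$, the function $f_{m,n}$ is also a solution on $\Gamma_{\omega^j}$, and it is orthogonal to $f_j$ by \eqref{eq:green}. Hence it is orthogonal to $f$. This gives
\[
\sum_{m<i<n}\|f\|_i^2\le C\big(\|f\|_m^2+\|f\|_n^2\big),
\]
with $C$ independent of $m$ and $n$. Let $m\to-\infty$ and $n\to\infty$. The right side is bounded, so $f$ is square integrable. The right side then tends to zero, so $f=0$. This is a contradiction.

If $E\in\Sigma$, it is therefore isolated and has an eigenfunction $f$. Then $f_{m,n}\ne0$ for suitable $m,n$.
\end{proof}

The following statement is known in related settings \cite{KLS,S}.

\begin{cor}\label{cor:jump}
$N$ jumps at $E$ if and only if $E$ has a compactly supported eigenfunction.
\end{cor}

\begin{proof}
A jump gives such an eigenfunction by Lemma \ref{lem:local} or Proposition \ref{prop:sing}. Conversely, disjoint copies of such an eigenfunction occur with positive density.
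\end{proof}

\section{Zero measure Cantor spectrum -- proofs}\label{sec:zero}

\subsection{Weyl functions}
Let $\im z>0$, or let $z$ be real and very negative. On the right and left half-chains there are unique solutions $\psi^\pm$ in the form domain with value $1$ at the origin. Write their Cauchy data there as $\Phi^\pm(\omega)=(1,\pm m^\pm_\omega(z))$. By \eqref{eq:flux}, the $m^\pm_\omega$ are Herglotz functions. The function $m^-_\omega$ depends only on the past of $\omega$.

For very negative $E$ we have $-m^+_\omega=h[\psi^+,\psi^+]-E\|\psi^+\|^2\ge0$. By \eqref{eq:M},
\[
m^+_\omega=-\lambda_1+\frac{b^2}{\lambda_2-m^+_{S\omega}}.
\]
So $m^+_\omega(E)$ is bounded in $\omega$, and
\begin{equation}\label{eq:contract}
\omega_0=\omega_0'\ \Longrightarrow\ |m^+_\omega(E)-m^+_{\omega'}(E)|\le\tau(E)\,|m^+_{S\omega}(E)-m^+_{S\omega'}(E)|.
\end{equation}
Here $\tau(E)=\max_a(b/\lambda_2)^2$, which tends to $0$ as $E\to-\infty$ by \eqref{eq:asym}. By \eqref{eq:contract} and Vitali's theorem, $m^+_\omega$ is continuous in $\omega$, locally uniformly in $z$. The same holds for $m^-_\omega$.

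\subsection{Kotani theory}
Let $\gamma(z)$ be the Lyapunov exponent, and put $\mathcal Z=\{E\in\R\setminus\D:\gamma(E)=0\}$. The following is Kotani's theorem \cite{K1,Si}; for Kirchhoff tiling graphs see \cite[\S4.3]{S}. We adapt the proof to our more general tiles.

\begin{prop}\label{prop:kotani}
If $\mathcal Z$ has positive measure, then for all $\omega,\omega'\in\Omega$ we have $m^-_\omega\equiv m^-_{\omega'}$ if and only if $m^+_\omega\equiv m^+_{\omega'}$.
\end{prop}

\begin{proof}
Let $E\in\mathcal Z$ and $z=E+i\eps$, with $\eps>0$ small. Write $M=M_{\omega_0}(z)$ and $M\Phi^\pm(\omega)=\kappa^\pm(\omega)\Phi^\pm(S\omega)$. Let $f^\pm$ be solutions on tile $0$ whose data $\Phi_1^\pm$ are nonzero multiples of $\Phi^\pm(\omega)$. By \eqref{eq:flux},
\[
l^\pm:=\pm\tfrac12\log\frac{J(\Phi_1^\pm)}{J(\Phi_2^\pm)}>0.
\]
Since $\mu$ is invariant and the sections $\Phi^\pm$ diagonalize the cocycle,
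\[
\int l^\pm d\mu=\mp\int\log|\kappa^\pm|\,d\mu=\gamma(z).
\]

Differentiate $M\Phi^-=\kappa^-\,\Phi^-\circ S$ in $z$, apply $W(M\Phi^+,\cdot)$, divide by $W(\Phi^+,\Phi^-)$ and integrate. The terms containing $\partial_z\Phi^-$ cancel by invariance. By \eqref{eq:green}, what remains is
\begin{equation}\label{eq:der}
\int\frac{\partial_z\kappa^-}{\kappa^-}\,d\mu=\int\frac{(f^+,f^-)}{W(\Phi_1^+,\Phi_1^-)}\,d\mu.
\end{equation}

Consider the Hermitian form $\mathcal J=\frac12(J(\Phi_1)+J(\Phi_2))$ on the solutions on tile $0$. Since $\|f\|$ is comparable to $|\Phi_1|$, \eqref{eq:flux} gives $\mathcal J=J+O(\eps)$ as a form in $\Phi_1$. Normalize $\mathcal J(f^\pm)=\pm1$, and put
\[
\chi=|\mathcal J(f^+,f^-)|,\qquad Q=\tfrac14\big(\|f^+\|^2+\|f^-\|^2\big).
\]
The normalization bounds $Q$ below by a positive constant. By \eqref{eq:flux}, $\eps\|f^\pm\|^2=2\tanh l^\pm\le2l^\pm$. The form $J$ has determinant $-\frac14$, so computing the Gram determinant of $\mathcal J$ gives $|W(\Phi_1^+,\Phi_1^-)|^2=(4+O(\eps))(1+\chi^2)$. With \eqref{eq:der} we obtain
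\begin{equation}\label{eq:two}
\int Q\,d\mu\le\frac{\gamma(z)}\eps,\qquad
|\partial_\eps\gamma(z)|\le(1+O(\eps))\int\frac{Q}{\sqrt{1+\chi^2}}\,d\mu.
\end{equation}

Near $E$, the function $\gamma$ is nonnegative and subharmonic, and it is harmonic off the real axis. Upper semicontinuity gives $\gamma(E+i\eps)\to0$. By the Riesz decomposition, $\partial_\eps\gamma$ is locally a Poisson integral plus a continuous function. So for almost every $E\in\mathcal Z$, the quantities $\partial_\eps\gamma$ and $\gamma/\eps$ have the same finite limit.

For such $E$, \eqref{eq:two} shows that $\chi\to0$ and $\eps Q\to0$ in measure. We may therefore replace $\mathcal J$ by $J$, and find that
\[
\frac{|m^+_\omega+\overline{m^-_\omega}|^2}{4\im m_\omega^+\im m_\omega^-}
=\frac{|J(\Phi_1^+,\Phi_1^-)|^2}{|J(\Phi_1^+)J(\Phi_1^-)|}\longrightarrow0\quad\text{in measure}.
\]
Herglotz functions have finite boundary values almost everywhere. By Fubini's theorem, almost every $\omega$ satisfies $m^+_\omega=-\overline{m^-_\omega}$ almost everywhere on $\mathcal Z$.

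For the bounded analytic functions $r^\pm_\omega=(m^\pm_\omega-i)/(m^\pm_\omega+i)$, this reads $r^+_\omega=\overline{r^-_\omega}$ on $\mathcal Z$. Their boundary values are weak-$*$ continuous in $\omega$, and sets of full measure are dense in $\Omega$. So the identity holds for every $\omega$. Finally, a bounded analytic function is determined by its boundary values on a set of positive measure.
\end{proof}

\subsection{Proof of Theorem \ref{thm:zero}}

\emph{(1) implies (3).} Under Boshernitzan's condition, the limit defining the Lyapunov exponent of a locally constant $SL(2,\R)$ cocycle is uniform in $\omega$ \cite[Thm.~1]{DL}. So $\gamma(E)>0$ implies uniform hyperbolicity, and $\Sigma\setminus\D\subset\mathcal Z$. Hence $\mathcal Z$ has positive measure. By Proposition \ref{prop:kotani}, the two members of any branching have the same $m^+$.

Fix $E$ so negative that $|\A|\tau(E)<1$, and put
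\[
\delta=\sup\big\{|m^+_\omega(E)-m^+_{\omega'}(E)|:\ \omega_n=\omega'_n\text{ for }-K\le n<0\big\}.
\]
If such a pair also has $\omega_0=\omega_0'$, then $(S\omega,S\omega')$ is again such a pair. By \eqref{eq:contract}, the difference is then at most $\tau\delta$.

For a general pair, join $\omega_0$ to $\omega_0'$ by $r<|\A|$ branchings, as in Definition \ref{def:linked}. This leads from $\omega$ to $\omega'$ in $r+1$ steps of the kind just considered, alternating with $r$ branchings. The branchings do not change $m^+$. Hence $\delta\le|\A|\tau\delta$, and so $\delta=0$.

By analytic continuation, $m^+_\omega$ depends only on the word $u=\omega_{-K}\cdots\omega_{-1}$. By Proposition \ref{prop:kotani}, so does $m^-_\omega$. For $\im z>0$, the matrices $M_w(z)$ of the return words to $u$ therefore share the two independent eigenvectors $\Phi^\pm$. So they commute. If $K=0$, then $u$ is empty and every letter is a return word.

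\emph{(3) implies (2).} Fix a return word $w$. The chain given by $w$ is itself a tile, so $|\tr M_w(E)|\to\infty$ as $E\to-\infty$ by \eqref{eq:asym}. By Picard's theorem, the nonconstant meromorphic function $\tr M_w$ takes values in $(-2,2)$ at uncountably many points. Choose such a point $z$ that is not a Dirichlet eigenvalue of a tile or a zero of any $b$. Then $M_w(z)$ has an eigenvalue of modulus one, so $z$ is real by \eqref{eq:flux}.

Thus $M_w(E)$ is elliptic on an interval disjoint from $\D$. Its centralizer in $SL(2,\R)$ is compact and contains the matrices of all return words to $u$. Since $u$ recurs with bounded gaps, the cocycle is bounded. By Proposition \ref{prop:johnson}, the interval lies in $\Sigma$.

Clearly (2) implies (1). Finally, $N$ is continuous off $\D$, so all isolated points of $\Sigma$ lie in $\D$ by Lemma \ref{lem:supp}. This gives the last assertion. \qed

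\section{Dry Ten Martini Problem -- proofs}\label{sec:DTMP}

\subsection{The Euclidean algorithm}
In a Sturmian sequence, the rarer letter is always preceded by the more frequent one. Grouping each such pair into a new letter gives a Sturmian sequence again, and the frequencies change by one step of the subtractive Euclidean algorithm \cite[Ch.~2]{Lo}. Iterating gives allowed words $U_n,V_n$ with $(U_0,V_0)=(0,1)$ and
\[
(U_{n+1},V_{n+1})=(U_n,\,U_nV_n)\quad\text{or}\quad(V_nU_n,\,V_n).
\]
Every $\omega\in\Omega_\alpha$ is a concatenation of copies of $U_n$ and $V_n$. Since $\alpha$ is irrational, both kinds of step occur infinitely often.

Given $G_0,G_1\in\G$, put $A_n=G_{U_n}$ and $B_n=G_{V_n}$. Then
\begin{equation}\label{eq:euclid}
(A_{n+1},B_{n+1})=(A_n,\,B_nA_n)\quad\text{or}\quad(A_nB_n,\,B_n).
\end{equation}
The following rigidity statement is the main step of the proof.

\begin{prop}\label{prop:key}
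Suppose that
\begin{equation}\label{eq:opp}
\big(A_n(\theta)-\theta\big)\big(B_n(\theta)-\theta\big)\le0\qquad\text{for all }n\ge0\text{ and }\theta\in\R.
\end{equation}
Then $G_0=\exp(\alpha X)$ and $G_1=\exp((\alpha-1)X)$ in $\G$, for some $X\in\mathfrak{sl}(2,\R)$.
\end{prop}

\begin{proof}
We first show that $G_0$ and $G_1$ lie in a one-parameter subgroup of $\G$. All pairs $(A_n,B_n)$ generate the same group, so it is enough to show this for one pair.

\emph{Step 1: degenerate cases.} Suppose that $A_n-\id$ changes sign for some $n$. Then $A_n$ is hyperbolic, and $A_n-\id$ changes sign at each of its two zeros modulo $1$. By \eqref{eq:opp}, $B_n$ fixes both points. The elements of $\G$ that fix both points form a one-parameter subgroup, so we are done. The same applies if $B_n-\id$ changes sign.

Suppose next that some pair consists of the identity and an element $C$. A later pair then consists of two positive powers of $C$, and \eqref{eq:opp} forces $C=\id$.

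In the remaining case, every $A_n$ and $B_n$ has at most one fixed point modulo $1$. By \eqref{eq:opp}, one member of each pair is $\ge\id$ and the other is $\le\id$. Consecutive pairs share a member, and \eqref{eq:euclid} is symmetric in $A$ and $B$. So we may assume that $A_n\ge\id$ and $C_n:=B_n^{-1}\ge\id$ for all $n$.

\emph{Step 2: convergence to the identity.} The two kinds of step in \eqref{eq:euclid} now read
\[
A_{n+1}=A_n,\quad C_n=A_nC_{n+1}\qquad\text{or}\qquad C_{n+1}=C_n,\quad A_n=A_{n+1}C_n.
\]
A composition of two increasing maps that are $\ge\id$ dominates each of them. So both sequences are pointwise nonincreasing. Also $C_n\ge A_n$ infinitely often and $A_n\ge C_n$ infinitely often. Hence they have a common pointwise limit $g\ge\id$. It is nondecreasing and upper semicontinuous, and therefore right continuous.

At a step of the first kind,
\[
C_n(\theta)=A_n(C_{n+1}(\theta))\ge A_n(g(\theta))\ge g(g(\theta)).
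\]
In the limit, $g\ge g\circ g\ge g$. So every value of $g$ is a fixed point of $g$. Let $\theta_0$ be one of them. As $\theta\downarrow\theta_0$, we have $\theta_0<\theta\le g(\theta)\to\theta_0$. Thus $g$ has three fixed points that are distinct modulo $1$. An element of $\G$ is determined continuously by its values at three such points. Hence $A_n\to\id$ and $C_n\to\id$ in $\G$.

\emph{Step 3: the commutator.} The trace of the commutator of the underlying matrices is unchanged by \eqref{eq:euclid}. By Step 2 it equals $2$, so the matrices have a common eigenline in $\C^2$.

If this line is not real, both matrices lie in a conjugate of $SO(2)$. The lifts of such a group form a one-parameter subgroup of $\G$. If the line is real, let $\theta_*$ represent it. For large $n$, the integers $A_n(\theta_*)-\theta_*$ and $C_n(\theta_*)-\theta_*$ vanish. Since $A_n,C_n\ge\id$, both maps are parabolic with fixed point $\theta_*$. Again they lie in a one-parameter subgroup.

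\emph{Step 4: the exponents.} We now have $G_a=\exp(t_aY)$ with $Y\ne0$. Then $A_n=\exp(s_nY)$ and $B_n=\exp(s_n'Y)$, where $s_n$ and $s_n'$ are the sums of $t_a$ over the letters of $U_n$ and $V_n$. At a point where the vector field $Y$ does not vanish, \eqref{eq:opp} gives $s_ns_n'\le0$. Both $s_n/|U_n|$ and $s_n'/|V_n|$ converge to $(1-\alpha)t_0+\alpha t_1$, so this number is zero. Take $X=(t_0-t_1)Y$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:DTMP}}
Part (2) follows from Proposition \ref{prop:sing}. For the other parts, let $E$ be regular, and let $G_a(E')$ be continuous lifts for $E'$ near $E$.

\emph{Part (3).} By Lemma \ref{lem:local}, $\rho(G(E))\in\Z\nu_0+\Z\nu_1$. After adding integers to the lifts, $\rho(G(E))=0$. Since $E$ is not transparent, Proposition \ref{prop:key} gives $n$ and $\theta$ at which \eqref{eq:opp} fails.

Suppose that $A_n(\theta)>\theta$ and $B_n(\theta)>\theta$. These inequalities persist for $E'$ near $E$. Both maps then send $[\theta,\infty)$ into itself. Every $\omega$ is a concatenation of $U_n$ and $V_n$, so $\rho(G(E'))\ge0$. For $E'<E$, monotonicity also gives $\rho(G(E'))\le0$. So $N$ is constant on an interval to the left of $E$, and $N(E-)$ is a gap label by Lemma \ref{lem:supp}.

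If instead $A_n(\theta)<\theta$ and $B_n(\theta)<\theta$, the same argument shows that $N(E+)$ is a gap label.

\emph{Part (1).} Choose the lifts with $G_a(E)=\exp((\alpha-a)X)$. Along a Sturmian sequence, the sums $s_j=\sum_{0\le i<j}(\alpha-\omega_i)$ satisfy $|s_j|\le1$. Since $G_{\omega_0\cdots\omega_{j-1}}(E)=\exp(s_jX)$, we get $\rho(G(E))=0$. By Lemma \ref{lem:local}, $N(E\pm)\in\Z+\alpha\Z$.

Let $E'>E$ be close to $E$. By Lemma \ref{lem:local}, $G_a(E')\ge G_a(E)+\delta$ for some $\delta>0$. Let $\theta_j$ be an orbit at energy $E'$, and put $\phi_j=\exp(-s_jX)(\theta_j)$. Let $\beta>0$ be a lower bound for the derivatives of the maps $\exp(sX)$ with $|s|\le1$. Then $\phi_{j+1}\ge\phi_j+\beta\delta$, and $\phi_j-\theta_j$ is bounded. So $\rho(G(E'))>0$.

Hence $N(E')>N(E+)$ for all $E'>E$. Likewise $N(E')<N(E-)$ for all $E'<E$. Neither value is taken on an interval, so neither is a gap label.

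\emph{The consequence.} The value $0$, and $\sup N$ when it is finite, are labels of unbounded gaps. For any other $c$, choose $E$ with $N(E-)\le c\le N(E+)$. By assumption both inequalities are equalities, and (1)--(3) give the claim. \qed

\section{Dry Ten Martini Problem -- generic edge lengths}\label{sec:generic}

Call a subset of $\R^n$ \emph{tame} if it is a countable union of compact subanalytic sets. We use the following standard facts \cite{BM}. Sets given by analytic equations and inequalities are tame, as are countable unions and analytic images of tame sets. Analytic maps do not increase dimension. The dimension of a tame set is at most the dimension of its projection plus the largest dimension of a fibre. A tame set with empty interior has dimension less than $n$, and it is meagre and null.

All exceptional sets below are tame. They are defined by the existence of solutions, and of a matrix $X$, that satisfy analytic equations in the edge lengths.

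Transparent energies are positive by Theorem \ref{thm:DTMP}(1), and so are the energies of compactly supported eigenfunctions. Multiplying all lengths by $k$ turns the energy $k^2$ into $1$, and conjugates both transfer matrices by the same diagonal matrix. We therefore work at energy $1$. Let $\xi=(\xi_0,\xi_1)\in\R_+^d$ be the scaled variable lengths of the two tiles.

\subsection{Proof of Theorem \ref{thm:generic}(1)}

\emph{Step 1: inner eigenfunctions.} An inner eigenfunction vanishes on the horizontal edge. It is thus a Kirchhoff eigenfunction of the decoration that vanishes at the base.

We use a theorem of Berkolaiko and Liu \cite[Thm.~3.6]{BL}. On a compact connected graph other than a circle, for a residual set of lengths, all eigenvalues are simple, and each eigenfunction is either nonzero at every vertex or supported on one loop. If the base does not have degree two, this excludes inner eigenfunctions for a residual set of lengths.

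If the base has degree two, erase it and apply the theorem. The resulting graph is not a circle, and its only possible loop is the edge that contains the base. So no eigenfunction vanishes identically on that edge, and only countably many positions of the base are bad.

In both cases the bad set of lengths is tame with empty interior. We discard it.

\emph{Step 2: the transfer matrices.} Put $t=kL$. Let $P_a$ be the set of $\xi_a$ for which $1$ is an eigenvalue of decoration $a$ with a Dirichlet condition at the base. It is a proper analytic set. If $\xi_a\in P_a$, the corresponding eigenfunction has nonzero flux at the base by Step 1, so the energy is singular. Otherwise
\begin{equation}\label{eq:dec}
M_a=R(t)\begin{pmatrix}1&0\\ \sigma_a&1\end{pmatrix},\qquad R(t)=\begin{pmatrix}\cos t&\sin t\\-\sin t&\cos t\end{pmatrix}.
\end{equation}
Here $\sigma_a(\xi_a)$ is the Dirichlet-to-Neumann function of the decoration, a quotient of trigonometric polynomials. It is zero for a single vertex. For any other decoration it is nonconstant, since it is asymptotic to minus the total length when the lengths are scaled to zero.

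\emph{Step 3: compactly supported eigenfunctions.} By Step 1, such a function $f$ is nonzero on some horizontal edge. Let the first such edge start at site $n$. There $f$ vanishes and has nonzero derivative, so $\xi_{\omega_n}\in P_{\omega_n}$. Let $n'>n$ be the next site with $\xi_{\omega_{n'}}\in P_{\omega_{n'}}$. Green's formula on its decoration shows that $f$ vanishes at $n'$.

So the $(1,2)$ entry of the transfer matrix from $n$ to $n'$ vanishes. This matrix is a product of $n'-n$ copies of $R(t)$, separated by shears that depend only on $\xi$. For fixed $\xi$, the entry is an entire function of $t$ equal to $(n'-n)t+O(t^2)$, so it has countably many zeros. Since $\xi$ lies in a proper analytic set, the bad pairs $(t,\xi)$ form a set of dimension at most $d-1$.

\emph{Step 4: transparent energies.} By \eqref{eq:dec}, $M_0$ and $M_1$ commute if and only if
\begin{equation}\label{eq:comm}
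(\sigma_0-\sigma_1)\sin t=0.
\end{equation}

If $\sin t=0$, the matrices are shears up to sign. Their products are bounded at a transparent energy, so $(1-\alpha)\sigma_0+\alpha\sigma_1=0$.

If $\sigma_0=\sigma_1$, then $M_0=M_1$, and \eqref{eq:transp} gives $e^X=\pm I$. Hence
\begin{equation}\label{eq:trace}
2\cos t+\sigma_0\sin t=\tr M_0\in\{\pm2\cos\pi j\alpha:\ j\in\Z\}.
\end{equation}

The functions $\sigma_0$ and $\sigma_1$ depend on disjoint variables and are not both constant. So in both cases $\xi$ lies in a proper analytic set, and $t$ lies in a countable set determined by $\xi$. Again the dimension is at most $d-1$.

The map $(t,\xi)\mapsto L\xi/t$ sends the sets from Steps 3 and 4 to a tame set of lengths of dimension less than $d$. Outside it, $N$ is continuous by Corollary \ref{cor:jump}, and no energy is transparent. Theorem \ref{thm:DTMP} completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:generic}(2)}
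Fix the lengths $\vec\ell$ of one tile. Let $|\vec\ell|$ be its total length and $r(\vec\ell)$ the effective resistance between its terminals. Expanding the solutions around energy zero gives
\[
M_a(k\vec\ell)=I+k\begin{pmatrix}0&r(\vec\ell)\\-|\vec\ell|&0\end{pmatrix}+O(k^2),
\]
analytically in $(k,\vec\ell)$. So $M_a$ is elliptic for small $k>0$ and tends to $I$. In particular, $\tr M_a(\xi_a)$ is nonconstant.

Say that $T_1$ is not a path. We claim that $\vec\ell\mapsto(r,|\vec\ell|)$ has rank two somewhere. Otherwise homogeneity gives $r=c|\vec\ell|$ with $c>0$. But $r$ is at most the length of a path joining the terminals, and this path can be shrunk while another edge keeps its length. This proves the claim. It follows that $\xi_1\mapsto M_1$ has rank at least two off a proper analytic set.

Choose proper analytic sets $Z_a$ with the following properties. Off $Z_a$ the map $M_a$ is analytic, off $Z_0$ we have $\tr M_0\ne\pm2$, and off $Z_1$ the map $M_1$ has rank at least two. We show that the transparent $\xi$ have codimension at least two.
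\begin{itemize}
\item This is clear where $\xi_0\in Z_0$ and $\xi_1\in Z_1$.
\item Suppose $\xi_a\in Z_a$ for exactly one $a$. By \eqref{eq:transp}, $M_a$ confines the trace of the other matrix to a countable set. This removes one more dimension.
\item Suppose $\xi_a\notin Z_a$ for both $a$. Then $M_0$ confines $X$, and hence $M_1$, to a countable set. This removes two dimensions from $\xi_1$.
\end{itemize}
The bad lengths form the cone over this set, which has dimension less than $d$. \qed

\section{Detailed example -- Sturmian comb graphs}\label{sec:comb}

The metric Sturmian comb has a tooth of length $\ell$ at each point $nL$ with $\omega_n=1$. For this graph the exceptional lengths can be listed exactly.

\begin{cor}\label{cor:comb}
The Kirchhoff Laplacian on the Sturmian comb has all gaps open if and only if $L/\ell\notin\Q+\alpha\Q$. If $L/\ell$ is irrational, then $N$ is continuous, and the missing labels are exactly
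\[
j\,(L/\ell+\alpha),\qquad\text{where }j\in\{1,2,\dots\}\text{ and }jL/\ell\in\Z+\alpha\Z.
\]
\end{cor}

\begin{proof}
There are no inner eigenfunctions, and \eqref{eq:dec} holds with $\sigma_0=0$ and $\sigma_1=-\tan k\ell$. In both cases of Step 4 above, transparency forces $\tan k\ell=0$, so $M_0=M_1=R(kL)$. By \eqref{eq:trace} it also forces $kL\in\pi(\Z+\alpha\Z)$. Conversely, these two conditions give \eqref{eq:transp}, with $X$ a generator of rotations. So the transparent energies are $(\pi j/\ell)^2$ with $j\ge1$ and $jL/\ell\in\Z+\alpha\Z$. They exist if and only if $L/\ell\in\Q+\alpha\Q$.

By Step 3, a compactly supported eigenfunction requires $\cos k\ell=0$ and $\sin(nkL)=0$ for some $n\ge1$. This is impossible for irrational $L/\ell$. In that case, at $k=\pi j/\ell$, we have $n_a=\lfloor kL/\pi\rfloor+aj$. The lifts $F_a$ are then simultaneously conjugate to the translations by $kL/\pi+aj$, so $N=j(L/\ell+\alpha)$. Now apply Theorem \ref{thm:DTMP}.
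\end{proof}

For example, if $L=\alpha\ell$, the IDS is continuous and the closed gaps are those labelled $2\alpha,4\alpha,6\alpha,\dots$. Sofer asked whether jumps of the IDS are the only source of missing labels \cite[\S11.3]{S}. This example shows that they are not.

Now consider the adjacency matrix of the discrete comb, with a potential $q$ at the tips of the teeth. Here $M_1$ is $M_0$ times a nontrivial lower triangular shear, and $(M_0)_{12}\neq0$. So the matrices never commute, and the only singular energy is $q$. There are no inner eigenfunctions. By Theorem \ref{thm:DTMP}, every permitted label outside $(N(q-),N(q+))$ occurs. For $q=0$ this is the gap opening assertion of \cite[Thm.~8.4]{S}.

A solution at energy $q$ vanishes at the base of every tooth, and the eigenvalues of a finite path lie in $(-2,2)$. So for $|q|\ge2$ the IDS is continuous and all gaps are open. An explicit example of this kind was requested in \cite[\S11.3]{S}.

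The same shear argument applies to the Sturmian Hamiltonian on $\Z$, which has no singular energies. It gives the gap theorem of \cite{BBL}.

\section{Discussion and further remarks}\label{sec:disc}

\subsection{Aperiodic geometry does not force zero measure}
Let each tile consist of two parallel edges of equal length $\ell_a$, with $\ell_0\ne\ell_1$. The graph is aperiodic, but the transfer matrices commute and $\Sigma=[0,\infty)$. So condition (3) of Theorem \ref{thm:zero} cannot be replaced by periodicity of the graph. For two metric decorations, \eqref{eq:comm} shows that (3) holds exactly when their Dirichlet-to-Neumann functions coincide.

\subsection{Flat bands that survive perturbation}
Part (1) of Theorem \ref{thm:generic} does not extend to all tiles without loops. Let $T_a$ consist of two parallel edges of lengths $\ell\ne\ell'$, and suppose that $aa$ is allowed. Put $k=2\pi/(\ell+\ell')$, and let $s$ be arclength around this circle from one terminal. Then $\sin ks$ is a solution with zero Cauchy data at that terminal. At the other terminal it has zero flux and a nonzero value.

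Two such solutions on adjacent tiles glue to a compactly supported eigenfunction. The energy $k^2$ is singular, so it is isolated in $\Sigma$ by Proposition \ref{prop:sing}. This also disproves the extension of generic Cantor spectrum to arbitrary tiling graphs, which is conjectured in \cite[\S4.5]{S}.

\subsection{What remains open}
We have not been able to remove the assumption in Theorem \ref{thm:zero} that $\Omega$ is linked. It is used only in the contraction argument. For subshifts on three or more letters that are not linked, \cite[Thm.~1.6]{BS2} gives zero measure for generic tiles. Whether conditions (1) and (3) are equivalent for all tiles over such subshifts remains open.

\end{document}
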